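\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[Schatten resolvent bounds for non-trapping metrics]{A short proof of the uniform Schatten class resolvent bounds for non-trapping metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform Schatten class estimate of Guillarmou, Hassell and Krupchyk for the resolvent of the Laplacian on a non-trapping asymptotically conic manifold, for all the exponents and energies in their theorem. The original proof rests on the description of the resolvent as a Legendre distribution and on microlocal partitions of unity. Ours uses neither. It combines the weighted $L^2$ limiting absorption principle with Hadamard's parametrix, conservation of energy for the wave equation, and a bisection of the weight. Low and high energies are treated together, and the uniform Sobolev inequalities on these manifolds follow as a consequence.
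\end{abstract}

\maketitle

\section{Introduction and statement of results}

The aim of this paper is to simplify the proof of the resolvent estimate from which Guillarmou, Hassell and Krupchyk \cite{GHK} derived Lieb--Thirring type bounds for complex potentials on asymptotically conic manifolds. We first recall the Euclidean background and the geometric setting.

\subsection{Resolvent and eigenvalue bounds in the Euclidean case}
Let $\Delta\ge0$ be the Laplacian on $\R^n$. Kenig, Ruiz and Sogge \cite{KRS} proved bounds for $(\Delta-z)^{-1}$ between Lebesgue spaces which do not deteriorate as $z$ approaches the positive axis. Frank \cite{Fr} used them to locate the eigenvalues of $\Delta+V$ for complex $V\in L^p$. To control sums of eigenvalues one needs a Schatten norm of $W_1(\Delta-z)^{-1}W_2$, and the sharp bound was found by Frank and Sabin \cite[Theorem 12]{FS}. Their proof depends on pointwise decay of the kernels of complex powers of the resolvent. On a manifold with conjugate points this decay may fail.

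\subsection{Asymptotically conic manifolds}
Following Melrose \cite{Me}, we call $(M,g)$ \emph{asymptotically conic} if $M$ is the interior of a compact manifold with boundary $\overline M$ and, in a collar $[0,\epsilon)_x\times\p\overline M$,
\[
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2},
\]
where $h(x)$ is a family of metrics on $\p\overline M$, smooth up to $x=0$. The manifold is \emph{non-trapping} if each geodesic leaves every compact set in both time directions. We write $\Delta_g\ge 0$ for the Laplacian and $d(m,m')$ for the distance. There is no loss in assuming $M$ connected.

\subsection{Main result}
We shall prove the following statement, which is \cite[Theorem 2]{GHK}. Here $\cC_q$ is the Schatten class of order $q$ on $L^2(M)$.

\begin{thm}\label{main}
Suppose that $(M,g)$ is asymptotically conic and non-trapping, with $n=\dim M\ge3$. Fix $\frac n2\le p\le\frac{n+1}2$ and put $q=\frac{p(n-1)}{n-p}$. There is a constant $C$ such that
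\begin{equation}\label{eq:main}
\|W_1(\Delta_g-z)^{-1}W_2\|_{\cC_q}\le C|z|^{-1+\frac n{2p}}\|W_1\|_{L^{2p}(M)}\|W_2\|_{L^{2p}(M)}
\end{equation}
whenever $z\in\C\setminus\{0\}$ and $W_1,W_2\in L^{2p}(M)$. For $z>0$ this holds for both boundary values $(\Delta_g-(z\pm i0))^{-1}$.
\end{thm}

\begin{rem}
With the operator norm on the left, \eqref{eq:main} is equivalent to the uniform Sobolev inequality of Guillarmou and Hassell \cite{GH}. By Stone's formula it contains the Stein--Tomas endpoint of the restriction theorem of \cite{GHS} for $\Delta_g$. We use neither result, so both receive new proofs. For the passage from \eqref{eq:main} to eigenvalue bounds we refer to \cite[Sections 6 and 7]{GHK}.
\end{rem}

The proof in \cite{GHK} is the only earlier one we know. It starts from the construction of the resolvent and spectral measure as Legendre distributions at high and low energy \cite{HW,GHS3}. In each regime it uses a pseudodifferential partition of unity $\sum Q_i=\mathrm{Id}$, kernel bounds from \cite{GHS,HZ}, and a classification of the pairs $(Q_i,Q_j)$ under the geodesic flow from \cite{GH}. It also determines the microlocal structure of the spectrally localized resolvent. None of this is needed below. The non-trapping assumption enters only through the weighted $L^2$ bound \eqref{LAP}, a form of which is also used in \cite{GHK}. We evaluate the wave kernel only along short geodesics and along almost radial outgoing rays, and in both cases the space-time is a small perturbation of Minkowski space after rescaling. All other propagation is estimated in $L^2$, where conjugate points do no harm.

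Several of our tools are borrowed. Combining local parametrices with weighted $L^2$ bounds is standard for Strichartz estimates, see Staffilani--Tataru \cite{ST} and Bouclet--Mizutani \cite{BM}. On compact manifolds, Hadamard's parametrix was applied to uniform resolvent bounds in \cite{DKS}, and the time cutoff of Section \ref{sec:annulus} appears in \cite{BSSY}. Closest to us is Cuenin's proof \cite{Cu2} of a compact analogue of Theorem \ref{main}, which combines that parametrix with an absorption argument. Our bisection is that of Christ and Kiselev \cite{CK}. Their lemma was applied to resolvents in \cite{Cu1}, and Cuenin and Su \cite{CS} use its Schatten class counterpart, the Gohberg--Krein theorem, on compact manifolds. The conformal compactification in Section \ref{sec:out} is Friedlander's \cite{Fri}, see also \cite{SW}. The rescaling which accompanies it is the Penrose limit \cite{Pe}, applied to Green's functions in \cite{HD}. What we believe to be new is the outgoing estimate of Proposition \ref{prop:out}, its proof by an energy identity, and the way it is combined with bisection.

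\subsection{Outline of the paper}
Section \ref{sec:strategy} lists the results we quote and states the two propositions on which the proof rests. Section \ref{sec:L2} contains the $L^2$ estimates. The two propositions are proved in Sections \ref{sec:annulus} and \ref{sec:out}, and Section \ref{sec:end} deduces the theorem. Appendix \ref{app} extracts from Hadamard's parametrix the one kernel bound that we need.

\section{Strategy of the proof of Theorem \ref{main}}\label{sec:strategy}

\subsection{Schatten norm estimates}
The exponents are fixed throughout, and satisfy
\begin{equation}\label{exp}
1<p<q\le2p,\qquad 2\le q\le n+1,\qquad \frac np=1+\frac{n-1}q .
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, $\|\cdot\|_a$ for the $L^a$ norm, and $\jap{t}=(1+t^2)^{1/2}$. A \emph{weight} is a nonnegative simple function with compact support.

We use freely the following facts, see \cite{Si}. One has $\|AB\|_{\cC_q}\le\|A\|_{\cC_{2q}}\|B\|_{\cC_{2q}}$ and $\|AA^*\|_{\cC_q}=\|A\|_{\cC_{2q}}^2$. The norm is monotone on positive operators. If the operators $A_j$ have mutually orthogonal ranges, and so do their adjoints, then
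\begin{equation}\label{orth}
\Big\|\sum A_j\Big\|_{\cC_q}^q=\sum\|A_j\|_{\cC_q}^q .
\end{equation}
Finally, a bound $\|WAW\|_{\cC_q}\le C\|W\|_{2p}^2$ for all weights supported in some set implies $\|W_1AW_2\|_{\cC_q}\le4C\|W_1\|_{2p}\|W_2\|_{2p}$ for all compactly supported simple functions on that set. To see this, normalize $W_1,W_2$ and take $W=|W_1|+|W_2|$.

The next lemma is the interpolation argument of \cite[Proposition 1]{FS}.

\begin{lem}\label{lem:interp}
Let $W_1,W_2$ be weights and let $S_\alpha$ be a bounded holomorphic family of operators on $L^2(M)$, for $0\le\Re\alpha\le q/2$. Suppose that $\|S_\alpha\|\le C_0$ when $\Re\alpha=0$, and that $|S_\alpha(m,m')|\le k(m,m')$ on $\supp W_1\times\supp W_2$ when $\Re\alpha=q/2$. Then
\[
\|W_1S_1W_2\|_{\cC_q}^q\le C_0^{q-2}\iint W_1(m)^q\,k(m,m')^2\,W_2(m')^q\,dm\,dm'.
\]
\end{lem}

\begin{proof}
Consider $W_1^\alpha S_\alpha W_2^\alpha$. Its operator norm is at most $C_0$ on the left edge of the strip, and its squared Hilbert--Schmidt norm is at most the double integral on the right edge. Apply complex interpolation \cite[Theorem 2.9]{Si} at $\alpha=1$.
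\end{proof}

\subsection{Standard facts and scaling}\label{sec:facts}
Choose a large number $r_0$ and a smooth function $r\ge r_0$ on $M$ with $|\nabla r|\le1$, such that $\{r\ge2r_0\}$ lies in the collar and $r=1/x$ there. After reparametrizing $h$ we have
\begin{equation}\label{metric}
g=dr^2+r^2h(r_0/r),\qquad -\p_r(r^{-1}h^{jk})\ge\tfrac12r^{-2}h^{jk}\qquad\text{on }\{r\ge2r_0\}.
\end{equation}
The inequality is between quadratic forms, and holds because $r_0$ is large. It follows from the form of $g$ that balls of radius $t$ have volume $O(t^n)$, that the injectivity radius at $m$ is at least $c\,r(m)$, and that the $k$th covariant derivative of the curvature is $O(r^{-2-k})$.

Put $P=\sqrt{\Delta_g}$, and $R(\zeta)=(\Delta_g-\zeta^2)^{-1}$ for $\Im\zeta>0$. We quote four results.

\smallskip
\emph{(a) The limiting absorption principle.} The operator $r^{-1}R(\zeta)r^{-1}$ extends continuously to $\zeta\in\R\setminus\{0\}$, and
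\begin{equation}\label{LAP}
\|r^{-1}R(\zeta)r^{-1}\|\le C(1+r_0|\zeta|)^{-1}.
\end{equation}
See Bouclet and Royer \cite[Theorem 1.1 and the discussion of Corollary 1.4]{BR}, and also \cite{Me,RT,VZ} for $\zeta$ away from zero. The proofs are positive commutator arguments. Thus $R(\pm\lambda)=(\Delta_g-(\lambda^2\pm i0))^{-1}$ for $\lambda>0$, and the spectral measure of $P$ has the density
\begin{equation}\label{stone}
dE(\lambda)=\frac{\lambda}{\pi i}\big(R(\lambda)-R(\lambda)^*\big)\ge0 .
\end{equation}

\emph{(b) The heat kernel on the diagonal.} We have
\begin{equation}\label{heat}
e^{-t\Delta_g}(m,m)\le Ct^{-n/2},\qquad t>0 .
\end{equation}
By Varopoulos \cite{Va}, this is equivalent to the Sobolev inequality $\|u\|_{2n/(n-2)}\le C\|\nabla u\|$. The latter follows from the Euclidean one by a finite partition of unity with gradients $O(1/r)$ and Hardy's inequality $\|u/r\|\le C\|\nabla u\|$, which is \eqref{LAP} for $\zeta\to0$ along the imaginary axis.

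\smallskip
\emph{(c) The Hardy--Littlewood--Sobolev inequality.} For $0\le\kappa<n$ and $\frac1a=1-\frac\kappa{2n}$,
\begin{equation}\label{HLS}
\iint|f(m)|\,d(m,m')^{-\kappa}\,|f(m')|\,dm\,dm'\le C\|f\|_a^2 .
\end{equation}
This requires only the upper bound on the volume of balls \cite{GG}.

\smallskip
\emph{(d) Hadamard's parametrix.} Use coordinates $(s,\xi)$ on $\R\times\R^n$. Let $\gamma_0$ be a constant metric of signature $(-,+,\dots,+)$ for which $\p_s$ is a future directed timelike or null vector, and let $-\Gamma_0(s,\xi)$ be its quadratic form. Given a smooth metric $\gamma$ uniformly close to $\gamma_0$ and a smooth function $V$, let $E_+$ be the forward fundamental solution of $\Box_\gamma+V$ with pole at the origin. Our sign convention is that $\Box=\p_t^2+\Delta_g$ for the metric $-dt^2+g$. The parametrix is recalled in Appendix \ref{app}, and has the following consequence.

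\begin{lem}\label{lem:had}
Let $I\subset\R$ be a compact interval and $Z\subset\R^n$ a compact set, with $\p_s\Gamma_0>0$ on $I\times Z$. There are $N$ and $C$ such that, if $\|\gamma-\gamma_0\|_{C^N}+\|V\|_{C^N}$ is small enough, then
\[
\Big|\int b(s)e^{i\Lambda s}\,\p_sE_+(s,\xi)\,ds\Big|\le C\|b\|_{C^N}\Lambda^{\frac{n-1}2}
\]
for all $\xi\in Z$, $\Lambda\ge1$ and smooth $b$ supported in $I$. If $\Gamma_0$ has no zero in $I\times Z$, the factor $\Lambda^{\frac{n-1}2}$ may be omitted.
\end{lem}

We also use finite speed of propagation: the kernel of $\cos(tP)$ vanishes for $d(m,m')>|t|$.

Replacing $(g,r,r_0)$ by $(a^2g,ar,ar_0)$, $a>0$, changes neither the family $h$ in \eqref{metric} nor any of the constants above. \emph{From now on $g$ denotes any of these rescaled metrics, and all constants, including those implicit in $\lesssim$, are independent of $a$.} The choice $a=\lambda$ turns $R(\lambda)$ into $\lambda^{-2}R(1)$ and multiplies $\|W\|_{2p}^2$ by $\lambda^{n/p}$. We may therefore always work at frequency one.

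\subsection{Strategy}
It is enough to prove that, for every weight $W$,
\begin{equation}\label{real}
\|WR(\lambda)W\|_{\cC_q}\le C\lambda^{\frac np-2}\|W\|_{2p}^2,\qquad\lambda>0 .
\end{equation}
As in \cite{GHK}, this follows from the Phragm\'en--Lindel\"of principle. Let $A$ have finite rank and norm one in the dual of $\cC_q$. Since $0\le2-\frac np\le1$, \eqref{LAP} shows that $\zeta^{2-n/p}\operatorname{tr}(AWR(\zeta)W)$ is a bounded holomorphic function in the upper half-plane. By \eqref{real} and $R(-\lambda)=R(\lambda)^*$, its modulus is at most $C\|W\|_{2p}^2$ on $\R\setminus\{0\}$, and hence everywhere. This gives \eqref{eq:main} for compactly supported simple functions. In particular $R(\zeta)$ is bounded from $L^{2p/(p+1)}$ to $L^{2p/(p-1)}$, and \eqref{eq:main} extends to all $W_1,W_2\in L^{2p}$ by density.

We shall deduce \eqref{real} from two estimates. The first is its special case for an annulus.

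\begin{prop}\label{prop:ann}
For each $J\ge1$, the bound \eqref{real} holds with a constant $C_J$ for all $\lambda,T>0$ and all weights supported in $\{T/J\le r+\lambda^{-1}\le T\}$.
\end{prop}

The second controls an outgoing solution on the entire region far from its source. We write $\one_T$ for the indicator function of $\{r<T\}$.

\begin{prop}\label{prop:out}
There is $K>4$ such that, for all $T\ge1$ and all weights $W$ supported in $\{r\ge KT\}$,
\[
\|WR(1)\one_T\|_{\cC_{2q}}\lesssim T^{1/2}\|W\|_{2p}.
\]
\end{prop}

To combine them we cut $W$ at a radius which halves $\int W^{2p}$. If $X$ is the best constant in \eqref{real}, the two diagonal blocks together contribute at most $2^{1/q-1/p}X$. The propositions bound the other two blocks by $C(1+X^{1/2})$. As $q>p$, this bounds $X$.

\section{$L^2$ estimates for outgoing solutions}\label{sec:L2}

We need a scale invariant form of Sommerfeld's radiation condition. The multiplier in the proof is classical, see \cite{IS}, and \cite{RT} for related estimates on asymptotically conic manifolds.

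\begin{lem}\label{lem:rad}
Let $\lambda,T>0$, $f\in C_0^\infty(M)$ and $u=R(\lambda)f$. Then
\begin{align}
\|\nabla u-i\lambda u\nabla r\|&\lesssim\|rf\|,\label{rad}\\
\|\one_TR(\lambda)\one_T\|&\lesssim T/\lambda.\label{ball}
\end{align}
\end{lem}

\begin{proof}
First let $u=R(\zeta)f$ with $\Im\zeta>0$. Then $r^ku\in H^2(M)$ for all $k$, which justifies the integrations by parts below. From \eqref{LAP}, and from pairing the equation for $u$ with $r^{-2}u$, we get
\begin{equation}\label{apriori}
(1+r_0|\zeta|)\|r^{-1}u\|+r_0\|r^{-1}\nabla u\|\lesssim\|rf\|.
\end{equation}
This bounds $\nabla u$ and $\zeta u$ in $L^2(r\le4r_0)$ by $C\|rf\|$.

Let $d\sigma$ be the volume form of $h(0)$, and let $\mathcal A_r$ be the operator on $L^2(\p\overline M,d\sigma)$ with quadratic form $\int h^{jk}\p_jv\,\p_k\bar v\,d\sigma$, where $h=h(r_0/r)$. On $\{r\ge2r_0\}$ the operator $\Delta_g$ differs from $-\p_r^2-\frac{n-1}r\p_r+r^{-2}\mathcal A_r$ by a vector field of length $O(r_0r^{-2})$. Take a smooth function $\eta$ equal to $0$ on $(-\infty,3]$ and to $1$ on $[4,\infty)$, and put
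\[
v=r^{\frac{n-1}2}\eta(r/r_0)u,\qquad w=\p_rv-i\zeta v .
\]
Moving all lower order terms to the right and using \eqref{apriori}, we obtain
\[
-\p_rw-i\zeta w+r^{-2}\mathcal A_rv=f_1,\qquad\|rf_1\|_{L^2(dr\,d\sigma)}\lesssim\|rf\| .
\]
Multiply by $2r\bar w$, integrate with respect to $dr\,d\sigma$, and take real parts:
\[
\int(1+2r\Im\zeta)|w|^2+\int\Big(\frac{2\Im\zeta}{r}h^{jk}-\p_r(r^{-1}h^{jk})\Big)\p_jv\,\p_k\bar v=2\Re\int rf_1\bar w .
\]
By \eqref{metric} and the Cauchy--Schwarz inequality, $\int(|w|^2+r^{-2}h^{jk}\p_jv\,\p_k\bar v)\lesssim\|rf\|^2$. Together with \eqref{apriori} this gives $\|\nabla u-i\zeta u\nabla r\|\lesssim\|rf\|$, and \eqref{rad} follows as $\zeta\to\lambda$.

Now let $u=R(\lambda)f$ with $f$ supported in $\{r<T\}$. Multiplying the equation by $(T-r)_+\bar u$ and taking imaginary parts gives
\[
-\Im\int_{r<T}\bar u\,\nabla r\cdot\nabla u=\Im\int(T-r)_+f\bar u .
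\]
By \eqref{rad}, therefore, $\lambda\int_{r<T}|\nabla r|^2|u|^2\lesssim T\|f\|\|\one_Tu\|$. We have $|\nabla r|=1$ for $r\ge2r_0$, and $\lambda\|\one_{2r_0}u\|\lesssim T\|f\|$ by \eqref{LAP}. This proves \eqref{ball}.
\end{proof}

\section{Resolvent estimates on an annulus. Proof of Proposition \ref{prop:ann}}\label{sec:annulus}

\subsection{An elliptic estimate}
The following proof is Cwikel's \cite{Cw}.

\begin{lem}\label{lem:ell}
For every weight $W$ we have $\|W\jap P^{-1}\|_{\cC_{2q}}\lesssim\|W\|_{2p}$.
\end{lem}

\begin{proof}
Assume $\|W\|_{2p}=1$. For $k\in\Z$, let $W_k$ be the part of $W$ where $2^k\le W<2^{k+1}$, and let $\pi_k$ be the spectral projection onto $2^k\le\jap P^{n/2p}<2^{k+1}$. By \eqref{heat}, $\pi_k(m,m)\lesssim2^{2pk}$. Since $n\le 2p$ we have $\jap P^{-1}\le\sum2^{-k}\pi_k$, so it suffices to estimate
\[
W\sum_k2^{-k}\pi_k=\sum_{j\in\Z}B_j,\qquad B_j=\sum_k2^{j-k}W_k\pi_{k-j}.
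\]
By orthogonality, $\|B_j\|\le2^{j+1}$ and
\[
\|B_j\|_{\cC_2}^2\lesssim\sum_k2^{(2p-2)(k-j)}\|W_k\|^2\le2^{-(2p-2)j}.
\]
Hence $\|B_j\|_{\cC_{2q}}\lesssim\min(2^{(1-p/q)j},2^{-(p-1)j})$, which is summable because $1<p<q$.
\end{proof}

\subsection{The wave group for short times}
For $L\ge1$ and a function $b\in C^\infty([0,\infty))$ vanishing on $[1,\infty)$, put
\[
\Phi_{b,L}(\mu)=\int_0^\infty b(t/L)e^{it}\cos(t\mu)\,dt .
\]

\begin{lem}\label{lem:short}
There is $\delta\in(0,1)$ with the following property. Let $W$ be a weight, and suppose that $L=1$ or that $1<L\le\delta r$ on $\supp W$. Then
\begin{align}
\|W\Phi_{b,L}(P)W\|_{\cC_q}&\le C_b\|W\|_{2p}^2,\label{short}\\
\|W\jap{L(P-1)}^{-1}\|_{\cC_{2q}}&\lesssim L^{-1/2}\|W\|_{2p}.\label{cluster}
\end{align}
\end{lem}

\begin{proof}
We begin with a kernel bound. Let $1\le\tau\le2\delta r(m')$ and use the coordinates $t=\tau s$, $m=\exp_{m'}(\tau\xi)$. On $|\xi|\le4$ the metric $\tau^{-2}(-dt^2+g)$ tends to $-ds^2+d\xi^2$ in $C^\infty$ as $\delta\to0$, uniformly in $m'$ and $\tau$. Cut off the difference outside $|\xi|\le3$. By finite speed of propagation, $\cos(tP)(m,m')=\tau^{-n}\p_sE_+(s,\xi)$ for $0<s<3$. We apply Lemma \ref{lem:had} with $\Lambda=\tau$, $I=[\frac12,2]$, and $Z$ the ball of radius $2$ or $\frac14$. For smooth $b_1$ supported in $I$ and $d=d(m,m')$, it gives
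\begin{equation}\label{dyadic}
\Big|\int b_1(t/\tau)e^{it}\cos(tP)(m,m')\,dt\Big|\lesssim\|b_1\|_{C^N}
\begin{cases}
\tau^{1-n},&d\le\tau/4,\\
\tau^{\frac{1-n}2},&\tau/4<d\le2\tau,\\
0,&d>2\tau.
\end{cases}
\end{equation}

Choose a smooth $\theta$ supported in $[\frac12,2]$ with $\sum_{j\in\Z}\theta(2^{-j}t)=1$ for $t>0$, and put $c(t)=b(t/L)\sum_{j\ge1}\theta(2^{-j}t)$. The difference $b(t/L)-c(t)$ is supported in $[0,2]$ and bounded in $C^2$. By two integrations by parts it contributes $O(\jap\mu^{-2})$ to $\Phi_{b,L}(\mu)$, and this contribution is covered by Lemma \ref{lem:ell}. If $L=1$ then $c=0$. Otherwise we apply Lemma \ref{lem:interp} to
\[
S_\alpha=\alpha e^{\alpha^2-1}\int c(t)\,t^{\alpha-1}e^{it}\cos(tP)\,dt .
\]

If $\Re\alpha=0$, then
\[
\Big|\alpha\int_{t_1}^{t_2}t^{\alpha-1}e^{it\omega}\,dt\Big|\lesssim\jap{|\alpha|}^2,\qquad 0<t_1<t_2,\quad\omega\in\R .
\]
To see this, replace $e^{it\omega}$ by $1$ where $t|\omega|\le1$, and integrate by parts elsewhere. The total variation of $c$ is bounded independently of $L$, so $\|S_\alpha\|\le C_b$ by the spectral theorem.

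If $\Re\alpha=q/2$, we use \eqref{dyadic} with $\tau=2^j$, $2\le \tau\le2L$, and $b_1(s)=b(\tau s/L)\theta(s)s^{\alpha-1}$. For $m'\in\supp W$ we obtain
\[
|S_\alpha(m,m')|\le C_b\sum_{j\ge1,\ d/2\le2^j<4d}2^{j\frac{q-n-1}2}+C_b\sum_{j\ge1,\ 2^j\ge4d}2^{j(\frac q2-n)}\le C_b'\jap d^{\frac{q-n-1}2}.
\]
Now \eqref{short} follows from Lemma \ref{lem:interp} and \eqref{HLS} with $f=W^q$ and $\kappa=n+1-q$, for which $a=2p/q$ by \eqref{exp}.

To prove \eqref{cluster}, fix a real even function $\beta\in C_0^\infty((-\frac12,\frac12))$ with $\int\beta=1$, and set
\begin{equation}\label{psi}
\psi=\beta*\beta,\qquad\text{so that }\ \supp\psi\subset(-1,1),\quad\hat\psi\ge0 .
\end{equation}
Take $b(t)=e^{-|t|}\psi(t)$, which is smooth on $[0,\infty)$. Its Fourier transform is a positive multiple of $\jap\cdot^{-2}*\hat\psi$, so $\hat b(\omega)\gtrsim\jap\omega^{-2}$. Therefore
\[
\Re\Phi_{b,L}(\mu)=\tfrac L4\big(\hat b(L(\mu-1))+\hat b(L(\mu+1))\big)\gtrsim L\jap{L(\mu-1)}^{-2},
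\]
and \eqref{cluster} follows from \eqref{short}.
\end{proof}

\subsection{A parametrix with finite propagation}
Fix $\chi\in C^\infty([0,\infty))$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $L\ge1$ define
\[
F_L=i\Phi_{\chi,L},\qquad G_L=-2L^{-1}\Phi_{\chi',L}+iL^{-2}\Phi_{\chi'',L}.
\]
Integration by parts shows that $(\mu^2-1)F_L(\mu)=1-G_L(\mu)$ and that, for $\mu\ge0$,
\begin{equation}\label{FG}
|F_L(\mu)|\lesssim L\jap{L(\mu-1)}^{-1},\qquad|G_L(\mu)|\lesssim\jap{L(\mu-1)}^{-2}.
\end{equation}
The operators $F=F_L(P)$ and $G=G_L(P)$ enlarge supports by a distance at most $L$. They commute with $R(\zeta)$, and $R(\zeta)(1-G)=F+(\zeta^2-1)R(\zeta)F$. Letting $\zeta\to1$ and writing $R=R(1)$, we find that on compactly supported functions
\begin{equation}\label{param}
R=F+RG=F+GR,\qquad\text{and hence}\qquad R=F+FG+GRG .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ann}]
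We may assume $\lambda=1$ and $\|W\|_{2p}=1$, so that $T\ge1$. Take $L=\max(1,\delta(T/J-1))$. Then Lemma \ref{lem:short} applies, $L\le T\le2JL/\delta$, and $G$ maps functions supported in $\supp W$ to functions supported in $\{r<2T\}$. By \eqref{param},
\begin{align*}
\|WRW\|_{\cC_q}\le{}&\|WFW\|_{\cC_q}+\|WF\|_{\cC_{2q}}\|GW\|_{\cC_{2q}}\\
&+\|WG\|_{\cC_{2q}}\|\one_{2T}R\one_{2T}\|\,\|GW\|_{\cC_{2q}}.
\end{align*}
By \eqref{short}, \eqref{cluster}, \eqref{FG} and \eqref{ball}, the three terms are $O(1)$, $O(1)$ and $O(T/L)$.
\end{proof}

\section{Estimates in the outgoing region. Proof of Proposition \ref{prop:out}}\label{sec:out}

We may assume $T\ge\max(1,r_0)$, since $\one_T=0$ for $T<r_0$. Write $r=r(m)$, $r'=r(m')$ and $R=R(1)$. With $\psi$ as in \eqref{psi}, let $\Pi$ be the operator with the smooth kernel
\begin{equation}\label{Pi}
\Pi(m,m')=\int_\R\psi\Big(\frac{t-r+r'}T\Big)e^{it}\cos(tP)(m,m')\,dt .
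\end{equation}
The cutoff retains only waves which travel almost radially. We first show that $\Pi$ dominates outgoing solutions, and then estimate $\Pi$.

\subsection{An energy identity}

\begin{lem}\label{lem:energy}
For $f\in C_0^\infty(\{r<T\})$ and $v\in C_0^\infty(\{r>4T\})$ we have
\[
|\jap{Rf,v}|^2\lesssim T\,\|f\|^2\jap{\Pi v,v}.
\]
\end{lem}

\begin{proof}
Let $\phi$ be a smooth function of $r$ with derivative in $[0,1]$, equal to $3T$ for $r\le2T$ and to $r$ for $r\ge4T$. On $\R\times M$ introduce the retarded time $\tau=t-\phi$. In the coordinates $(\tau,m)$,
\[
\Box=(1-|\nabla\phi|^2)\p_\tau^2+(2\nabla\phi\cdot\nabla+\operatorname{div}\nabla\phi)\p_\tau+\Delta_g .
\]
The energy on a level set of $\tau$ is the nonnegative Hermitian form
\[
Q_\tau(U_1,U_2)=\int_M\Big((1-|\nabla\phi|^2)\,\p_\tau U_1\,\overline{\p_\tau U_2}+\nabla U_1\cdot\overline{\nabla U_2}\Big),
\]
where the gradients are taken at fixed $\tau$. The coefficient of $\p_\tau$ in $\Box$ is skew-symmetric. Hence, if $U_1,U_2$ are smooth and $U_2$ has compact support in $m$,
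\begin{equation}\label{energy}
\frac d{d\tau}Q_\tau(U_1,U_2)=\jap{\Box U_1,\p_\tau U_2}+\jap{\p_\tau U_1,\Box U_2}.
\end{equation}

Put $u=Rf$ and $U=e^{-it}u$, so that $\Box U=e^{-it}f$. Let $H=\beta(\tau/T)e^{-it}v$, and let
\[
w(t)=\int_t^\infty\frac{\sin((t'-t)P)}P\,H(t')\,dt'
\]
be the solution of $\Box w=H$ which vanishes for large $t$. For each $(t,m)\in\supp w$ there is $(t',m')\in\supp H$ with $d(m,m')\le t'-t$. As $|\nabla\phi|\le1$, this forces $\tau<T/2$. If also $\tau\ge-T/2$, then
\[
|r-r'|\le t'-t\le r'+T-\phi(m)\le r'-2T,
\]
so that $2T\le r\le2r'$. Thus in the slab $|\tau|\le T/2$ the function $w$ has compact support, and $\Box U$ vanishes on that support.

Integrate \eqref{energy} over the slab and write $Q=Q_{-T/2}$. The pair $(U,w)$ gives
\[
Q(U,w)=iT\jap{u,v}.
\]
For the pair $(w,w)$ we return to the variable $t$ and insert the formula for $w$:
\begin{align*}
Q(w,w)&=-2\Re\int\jap{\p_tw(t),H(t)}\,dt\\
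&=\iint_{\R^2}\jap{\cos((t-t')P)H(t'),H(t)}\,dt\,dt'=T\jap{\Pi v,v}.
\end{align*}
The last equality uses $\phi=r$ on $\supp v$ and $\psi=\beta*\beta$. Finally, $\nabla\phi=\nabla r$ is a unit vector for $r\ge4T$, so Lemma \ref{lem:rad} gives
\begin{align*}
Q(U,U)&=\int\Big((1-|\nabla\phi|^2)|u|^2+|\nabla u-iu\nabla\phi|^2\Big)\\
&\lesssim\|\one_{4T}u\|^2+\|\nabla u-iu\nabla r\|^2\lesssim T^2\|f\|^2 .
\end{align*}
The lemma is now the Cauchy--Schwarz inequality for $Q$.
\end{proof}

\subsection{The wave kernel along an outgoing ray}

\begin{lem}\label{lem:point}
If $K$ is large enough, then $|\Pi(m,m')|\lesssim r^{-\frac{n-1}2}$ for $r'\ge KT$ and $r\ge2r'$.
\end{lem}

\begin{proof}
Fix $m'=(r',y')$ and put $\eps=T/r'$. Both $\eps$ and $r_0/r'$ are at most $1/K$. Let $y$ be normal coordinates for $h(0)$ centered at $y'$, and define $s$ and $\xi=(\xi_1,\xi')$ by
\[
s=\frac{t-r+r'}T,\qquad\xi_1=1-\frac{r'}r,\qquad\xi'=\frac y{\sqrt\eps}.
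\]
The point $(0,m')$ becomes the origin, and $r=\infty$ becomes $\xi_1=1$. From \eqref{metric} we get $-dt^2+g=\Omega^2\gamma$, where $\Omega=\sqrt\eps\,r$ and
\[
\gamma=-\eps(1-\xi_1)^2ds^2-2\,ds\,d\xi_1+h_{jk}\Big(\frac{r_0}{r'}(1-\xi_1),\sqrt\eps\,\xi'\Big)d\xi'_j\,d\xi'_k .
\]
The conformal transformation law in dimension $n+1$ reads
\[
\Omega^{\frac{n+3}2}\circ\Box\circ\Omega^{-\frac{n-1}2}=\Box_\gamma+V,\qquad V=\eps\,r^{\frac{n+3}2}\Delta_g\big(r^{-\frac{n-1}2}\big).
\]
Here $V/\eps=\frac{(n-1)(n-3)}4+\frac{n-1}2\,r\p_r\log\sqrt{\det h}$ is a fixed smooth function of $(r_0/r,y)$. Extend $h$ smoothly to negative values of its first argument. Then $\gamma$ and $V$ are smooth across $\xi_1=1$. As $K\to\infty$ they converge in $C^\infty$ on compact sets, uniformly in $m'$ and $T$, to
\[
\gamma_0=-2\,ds\,d\xi_1+|d\xi'|^2\qquad\text{and}\qquad 0 .
\]
Multiply $\gamma-\gamma_0$ and $V$ by a fixed cutoff equal to $1$ on $|(s,\xi)|\le7$, and let $E_+$ be the resulting forward fundamental solution.

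The future cone of $\gamma_0$ is $\{|(s,\xi)|\le s+\xi_1\}$, so for large $K$ the support of $E_+$ lies in $\{|(s,\xi)|\le2(s+\xi_1)\}$. Its part in $\{s<2,\ \xi_1<1\}$ thus lies in the ball of radius $6$, where the coefficients were not modified. Since $\Omega(m)\Omega(m')=Tr$, it follows that $(Tr)^{-\frac{n-1}2}E_+$, extended by zero, is a fundamental solution of $\Box$ with pole $(0,m')$ in the region $\{t-r+r'<2T\}$ of $\R\times M$. It vanishes for $t$ sufficiently negative, and the region contains the causal past of each of its points because $|\nabla r|\le1$. By uniqueness it agrees there with $1_{t>0}P^{-1}\sin(tP)(m,m')$.

For $r\ge2r'$ we have $t>0$ on the support of the cutoff in \eqref{Pi}. Hence $\Pi(m,m')$ vanishes unless $\xi$ lies in $Z=\{\frac12\le\xi_1\le1,\ |\xi'|\le6\}$, and in that case
\[
\Pi(m,m')=e^{i(r-r')}(Tr)^{-\frac{n-1}2}\int\psi(s)e^{iTs}\,\p_sE_+(s,\xi)\,ds .
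\]
Now $\Gamma_0=2s\xi_1-|\xi'|^2$ satisfies $\p_s\Gamma_0\ge1$ on $[-1,1]\times Z$. By Lemma \ref{lem:had} the integral is $O(T^{\frac{n-1}2})$.
\end{proof}

\subsection{Summation over dyadic annuli}

\begin{proof}[Proof of Proposition \ref{prop:out}]
Take $K>4$ as in Lemma \ref{lem:point}. By density, Lemma \ref{lem:energy} gives the operator inequality $(WR\one_T)(WR\one_T)^*\le CT\,W\Pi W$. It remains to show that
\begin{equation}\label{WPiW}
\|W\Pi W\|_{\cC_q}\lesssim\|W\|_{2p}^2 .
\end{equation}
Let $\chi_k$ be the indicator function of $\{2^k\le r<2^{k+1},\ r\ge KT\}$, and put $W_k=\chi_kW$ and $a_k=\|W_k\|_{2p}$. We claim that
\begin{equation}\label{blocks}
\|W_k\Pi W_l\|_{\cC_q}\lesssim2^{-\frac{n-1}{2q}|k-l|}a_ka_l .
\end{equation}
The spectral theorem turns \eqref{Pi} into
\begin{equation}\label{Pispec}
\Pi=\frac T2\int_\R\hat\psi(T(\mu-1))\;e^{-i(\mu-1)r}\,dE(|\mu|)\,e^{i(\mu-1)r}\,d\mu .
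\end{equation}
For $|k-l|\le1$, Proposition \ref{prop:ann} with $J=4$ and \eqref{stone} give $\|W_kdE(|\mu|)W_l\|_{\cC_q}\lesssim|\mu|^{n/p-1}a_ka_l$ for all $\mu\ne0$. As $T\ge1$, integration in $\mu$ yields \eqref{blocks}.

Since $\Pi$ is symmetric, we may now assume $k\ge l+2$. By \eqref{ball} and \eqref{stone} we have $\|\chi_kdE(|\mu|)\chi_k\|\lesssim2^k$. Positivity of $dE$ and \eqref{Pispec} then give $\|\chi_k\Pi\chi_l\|\lesssim2^{(k+l)/2}$. By Lemma \ref{lem:point} the kernel of $\chi_k\Pi\chi_l$ is $O(2^{-k(n-1)/2})$. Lemma \ref{lem:interp}, applied to this constant family, shows that
\[
\|W_k\Pi W_l\|_{\cC_q}\lesssim2^{(k+l)(\frac12-\frac1q)}\,2^{-k\frac{n-1}q}\,\|W_k\|_q\|W_l\|_q .
\]
By H\"older's inequality $\|W_k\|_q\lesssim2^{k(\frac nq-\frac n{2p})}a_k$, and by \eqref{exp} we have $\frac12-\frac1q+\frac nq-\frac n{2p}=\frac{n-1}{2q}$. This proves \eqref{blocks}.

For each $j\in\Z$, \eqref{orth} and \eqref{blocks} give
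\[
\Big\|\sum_lW_{l+j}\Pi W_l\Big\|_{\cC_q}^q\lesssim2^{-\frac{n-1}2|j|}\sum_la_l^{2q}\le2^{-\frac{n-1}2|j|}\|W\|_{2p}^{2q},
\]
where we used $q\ge p$. Taking $q$th roots and summing over $j$, we obtain \eqref{WPiW}.
\end{proof}

\section{Bisection of the weight. Completion of the proof of Theorem \ref{main}}\label{sec:end}

Fix a compact set $M_0\subset M$. Let $X$ be the best constant in \eqref{real}, over all $\lambda>0$ and all weights supported in $M_0$. It is unchanged by rescaling the metric, and it is finite by Proposition \ref{prop:ann} with $J=\max_{M_0}r/r_0$. We shall prove that
\begin{equation}\label{boot}
X\le2^{\frac1q-\frac1p}X+C(1+X^{1/2}),
\end{equation}
with $C$ independent of $M_0$. Since $q>p$, this bounds $X$ independently of $M_0$, which proves \eqref{real}. By scaling, it suffices to bound $\|WRW\|_{\cC_q}$ by the right-hand side of \eqref{boot} when $R=R(1)$ and $\|W\|_{2p}=1$.

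We first treat separated weights. Let $W_1,W_2$ be weights supported in $M_0$, with $L^{2p}$ norms at most one. Suppose that, for some $T$, we have $1+r\le T$ on $\supp W_2$ and $1+r\ge3KT$ on $\supp W_1$. We claim that
\begin{equation}\label{sep}
\|W_1RW_2\|_{\cC_q}\lesssim X^{1/2}.
\end{equation}
We may assume $T\ge1$, as otherwise $W_2=0$. By \eqref{param} with $L=T$ and finite speed of propagation,
\[
W_1RW_2=(W_1R\one_{2T})\,(G_T(P)W_2).
\]
The first factor is $O(T^{1/2})$ in $\cC_{2q}$ by Proposition \ref{prop:out}. For the second, \eqref{stone}, \eqref{FG} and the definition of $X$ give
\[
\|G_T(P)W_2\|_{\cC_{2q}}^2\le\int_0^\infty|G_T(\mu)|^2\,\|W_2\,dE(\mu)W_2\|_{\cC_q}\,d\mu\lesssim X\int_0^\infty\frac{\mu^{\frac np-1}\,d\mu}{\jap{T(\mu-1)}^4}\lesssim\frac XT .
\]
This proves \eqref{sep}.

Now let $T$ be a median of the function $1+r$ for the measure $W^{2p}dm$. As this measure has no atoms, we can write $W=W_-+W_+$ with weights $W_\pm$ such that
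\[
W_-W_+=0,\qquad\|W_\pm\|_{2p}^{2p}=\tfrac12,\qquad\pm(1+r-T)\ge0\ \text{ on }\supp W_\pm .
\]
By \eqref{orth} and the definition of $X$,
\[
\|W_-RW_-+W_+RW_+\|_{\cC_q}\le2^{\frac1q-\frac1p}X .
\]
Let $W_\pm'$ be the part of $W_\pm$ in $\{T/(3K)\le1+r\le3KT\}$, and let $W_\pm''=W_\pm-W_\pm'$. Then
\[
W_+RW_-=W_+'RW_-'+W_+''RW_-+W_+'RW_-''.
\]
The first term is $O(1)$ in $\cC_q$ by Proposition \ref{prop:ann} with $J=9K^2$. The other two are $O(X^{1/2})$ by \eqref{sep}, used at the radii $T$ and $T/(3K)$ respectively. Finally, $W_-RW_+$ is the transpose of $W_+RW_-$ and has the same norm. This proves \eqref{boot}, and with it Theorem \ref{main}. \qed

\appendix

\section{Proof of Lemma \ref{lem:had}}\label{app}

Let $\chi_+^a(t)=t_+^a/\Gamma(a+1)$, continued analytically in $a$ as a distribution. We recall Hadamard's construction, see \cite[Sections 2.1--2.5]{BGP}. Fix a ball centered at the origin. If $\gamma$ is close to $\gamma_0$, its exponential map at the origin is close to the identity on this ball. The signed squared geodesic distance $\Gamma_\gamma$ from the origin, taken positive in timelike directions, is then smooth and close to $\Gamma_0$. On the ball, outside the causal past of the origin,
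\begin{equation}\label{hadamard}
E_+=\sum_{\nu=0}^{\nu_0}u_\nu\,\chi_+^{\nu-\frac{n-1}2}(\Gamma_\gamma)+\rho,
\end{equation}
where the $u_\nu$ are smooth, $\rho\in C^1$, and $\nu_0$ depends only on $n$. The $u_\nu$ are found by integrating transport equations along geodesics from the origin, and $\rho$ is controlled by the energy inequality. Therefore any given number of derivatives of $\Gamma_\gamma$ and $u_\nu$, and the $C^1$ norm of $\rho$, are uniformly bounded when $(\gamma,V)$ is close to $(\gamma_0,0)$ in $C^N$ with $N$ large.

On the closed past cone of $\gamma_0$ we have $\p_s\Gamma_0\le0$. So there is an interval $I'$, containing $I$ in its interior, such that \eqref{hadamard} holds and $\p_s\Gamma_\gamma\ge c>0$ near $I'\times Z$, for all $\gamma$ close to $\gamma_0$.

Fix $\xi\in Z$. If $\Gamma_\gamma(\cdot,\xi)$ has no zero in $I'$, it is bounded away from zero on $I$, and $\p_sE_+$ is bounded there. The same is true for every $\xi\in Z$ when $\Gamma_0$ has no zero in $I\times Z$, which proves the last assertion of the lemma.

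Otherwise $\Gamma_\gamma(s,\xi)=(s-s_0)e(s)$ with $s_0\in I'$ and $e\ge c$ smooth. By homogeneity of $\chi_+^a$, the distribution $b\,\p_sE_+$ is then the sum of a bounded function and finitely many terms
\[
b_\nu(s)\,\chi_+^{\nu-\frac{n+1}2}(s-s_0),\qquad\nu\ge0,
\]
where each $b_\nu$ is $b$ times a function with uniformly bounded derivatives up to a large order. The Fourier transform of $\chi_+^a$ is homogeneous of degree $-a-1$. Hence the Fourier transform of such a term at $-\Lambda$ is $O(\|b\|_{C^N}\Lambda^{\frac{n-1}2-\nu})$ for $\Lambda\ge1$, and the lemma follows. \qed

\end{document}
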